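# A short proof of the multifractal theorem for singular hyperbolic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Tian, Varandas and Wang described the Birkhoff level sets, irregular sets and large deviations of generic geometric Lorenz attractors and singular hyperbolic attractors. We prove their main theorems without horseshoes, symbolic dynamics or Pesin theory. The only geometric step is one application of Brouwer's fixed point theorem. An independent appendix shows that their auxiliary statement for homoclinic classes needs an isolation hypothesis.

## 1. Introduction

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $\phi_t$. A compact invariant set $\Lambda$ is *singular hyperbolic* if it has a continuous invariant dominated splitting $E^s\oplus E^{cu}$ such that $E^s$ is uniformly contracted and the area of 2-planes in $E^{cu}$ is uniformly expanded. As usual, $\dim E^s\ge1$ and $\dim E^{cu}\ge2$.

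Let $\mathcal M$ be the set of invariant probability measures on $\Lambda$, and let $h(\mu)$ be the entropy of $\mu$ for $\phi_1$. Call $\mu\in\mathcal M$ *regular* if it gives no mass to the singularities. Put
$$\mathcal E_t(x)=\frac1t\int_0^t\delta_{\phi_sx}\,ds,\qquad B_t(x,\varepsilon)=\{y\in\Lambda: d(\phi_sx,\phi_sy)<\varepsilon\text{ for }0\le s<t\}.$$
For $g\in C(\Lambda)$, let $R_g(a)$ be the set of $x\in\Lambda$ with $\int g\,d\mathcal E_t(x)\to a$. Let $I_g$ be the set where these averages do not converge.

Bowen's entropy of a set $Z$ is $h_{\rm top}(Z)=\lim_{\varepsilon\to0}h_{\rm top}(Z,\varepsilon)$. Here $h_{\rm top}(Z,\varepsilon)$ is the infimum of the $s$ for which $Z$ has countable covers by balls $B_{t_i}(z_i,\varepsilon)$ with $\inf t_i$ arbitrarily large and $\sum e^{-st_i}$ arbitrarily small.

We use three hypotheses.

- **(H1)** $\Lambda$ has a neighbourhood $U$ such that every periodic orbit contained in $U$ lies in $\Lambda$.
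- **(H2)** Periodic orbits are dense in $\Lambda$. For any two of them, $\Lambda$ contains an orbit going from the first to the second.
- **(H3)** Regular measures are dense in $\mathcal M$.

**Theorem 1.** *Let $\Lambda$ be singular hyperbolic and satisfy (H1)–(H3). Let $g\in C(\Lambda)$, and write $[a_-,a_+]=\{\int g\,d\mu:\mu\in\mathcal M\}$.*

1. *If $a_-=a_+$, then $I_g$ is empty. Otherwise $I_g$ is residual in $\Lambda$ and $h_{\rm top}(I_g)=h_{\rm top}(\Lambda)$.*
2. *For $a_-<a<a_+$, the set $R_g(a)$ is dense in $\Lambda$, and*
$$h_{\rm top}(R_g(a))=\sup\Big\{h(\mu):\mu\in\mathcal M,\ \int g\,d\mu=a\Big\}.$$

### The generic statements

The main results of [STVW], Theorems A and B, assert these conclusions for geometric Lorenz attractors of $C^r$-generic fields ($r\ge2$) and for singular hyperbolic attractors of $C^1$-generic fields. An attractor reduced to one orbit is a trivial case. For the others we quote the same two facts as [STVW].

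- The attractor is a homoclinic class whose periodic orbits are all homoclinically related. See [AP, Theorem 6.8] and [STW] for Lorenz attractors, and [CY, Theorem B] for the $C^1$ case.
- Generically, periodic measures are dense in $\mathcal M$ [STW, Theorem B and Appendix B].

An attractor satisfies (H1) and contains the unstable manifolds of its periodic orbits. So (H1)–(H3) hold, and **Theorem 1 gives Theorems A and B in full**. Section 5 proves the remaining main result, Theorem C, on large deviations.

Hypotheses (H1) and (H2) also hold for a homoclinic class if all periodic orbits in some neighbourhood of it are homoclinically related. The auxiliary Theorem 5.1 of [STVW] assumes this only for orbits inside the class. The appendix gives a counterexample to that version, so (H1) cannot be dropped. This does not affect Theorems A–C.

### Earlier proofs and what is new

The proof in [STVW] starts from a Katok horseshoe theorem for star flows [LSWW], which rests on Liao's shadowing theory. It merges horseshoes and codes them by Bowen's symbolic dynamics. It then applies theorems of Sigmund and of Eizenberg–Kifer–Weiss, and Thompson's two multifractal theorems for suspension flows.

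The only other proof I know is due to Huang, Tian, Wang and Zhao [HTWZ], who deduce Theorems A and B from a stronger formula for saturated sets. They use the horseshoe approximation of [STVW], together with generic mixing of horseshoes, specification and uniform separation.

The proof below uses none of these tools and quotes no shadowing lemma. It rests on two observations.

1. Singular hyperbolicity bounds both transverse rates by ratios of flow speeds, and these ratios telescope. A lower bound on the speed therefore replaces Pesin blocks and hyperbolic times, and an explicit box reduces shadowing to Brouwer's theorem.
2. One can glue independent random orbit segments, drawn from the ergodic measures themselves. This single construction gives every density statement and entropy lower bound in Theorem 1.

Several ideas are borrowed. Lemma 3 is a closing lemma of Liao's type [Li, HW], and its weights play the role of the adapted sequences in [Ga]. Closing recurrent orbits of a block goes back to Katok. Gluing only good segments of a singular flow appears in [PYY2]. Concatenation combined with mass distribution is the method of [TV]. The treatment of singular mass in Lemma 6 is taken from [STVW].

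### Standard tools

Besides textbook ergodic theory, the proof of Theorem 1 uses two general facts.

- **Brin–Katok [BK].** If $\nu\in\mathcal M$ is ergodic, then for $\nu$-almost every $x$,
$$\lim_{\varepsilon\to0}\liminf_{t\to\infty}-\tfrac1t\log\nu(B_t(x,\varepsilon))=h(\nu).$$
- **Bowen [Bo, Theorem 2].** The set of $x$ for which $\mathcal E_t(x)$ has an accumulation point of entropy at most $b$ has $h_{\rm top}\le b$.

Both are stated for maps and pass to flows through $\phi_1$. For the first, the local entropy is flow-invariant, hence almost everywhere constant. For the second, the averaging $\nu\mapsto\int_0^1(\phi_s)_*\nu\,ds$ preserves entropy.

## 2. Closing chains of orbit segments

Multiplying $X$ by a positive constant multiplies all entropies by that constant, and changes nothing else in Theorem 1. So we may assume that, for $t\ge1$, $x\in\Lambda$ and every 2-plane $V\subset E^{cu}_x$,
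$$\|D\phi_t|E^s_x\|\,\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le\tfrac14e^{-3t},\qquad|\det (D\phi_t|V)|\ge2e^{3t}.\tag{1}$$
After scaling the metric, the speed $v=|X|$ is at most $1$. The function $v$ is Lipschitz, and $\log v$ is uniformly Lipschitz in time along regular orbits. Fix $B$ with $\|D\phi_t\|\le B$ for $|t|\le2$.

The $E^s$-component of $X$ is invariant and bounded, while backward iteration expands $E^s$. Hence this component vanishes, and $X\in E^{cu}$. At a regular point of $\Lambda$ we write
$$w=w^s+w^0+w^u\in E^s\oplus\mathbb RX\oplus N,\qquad N=E^{cu}\cap X^\perp,\qquad w^{cu}=w^0+w^u.$$

For $0<c\le1$ define the compact set
$$\Lambda_c=\{x\in\Lambda: v(\phi_{-t}x)\ge ce^{-t}\text{ for all }t\ge0\}.$$

**Lemma 2.** *If $\mu$ is regular, then $\mu(\Lambda_c)\to1$ as $c\to0$.*

*Proof.* The function $\log v\circ\phi_{-1}-\log v$ is bounded. By Birkhoff's theorem, $\frac1n\log v(\phi_{-n}x)$ converges almost everywhere. By Poincaré recurrence the limit is $0$. So almost every point lies in some $\Lambda_c$. ∎

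A *segment* $(z,T)$ is the orbit of $z\in\Lambda$ over the time interval $[0,T]$. A point $y$ *$\varepsilon$-follows* it if
$$d(\phi_ty,\phi_tz)\le\varepsilon\,v(\phi_tz)\,e^{-\min(t,T-t)}\qquad(0\le t\le T).$$

**Lemma 3 (closing).** *Given $c,\varepsilon>0$, there are $\delta>0$ and $T_*\ge2$ with the following property. Let $(z_j,T_j)$, $j\in\mathbb Z/n$, be segments with*
$$T_j\ge T_*,\qquad \phi_{T_j}z_j\in\Lambda_c,\qquad d(\phi_{T_j}z_j,z_{j+1})<\delta.$$
*Then there are points $y_j\in M$ and times $T_j'$ such that $y_j$ $\varepsilon$-follows $(z_j,T_j)$, $\ \phi_{T'_j}y_j=y_{j+1}$, and $|T_j'-T_j|\le\varepsilon$.*

*Proof.* Implied constants depend only on $X$, $\Lambda$ and $c$. Take $\delta$ so small that $v(z_j)\ge c/2$.

Cut each segment into steps of duration between $1$ and $2$, and number all the steps cyclically. Step $k$ goes from $x_k$ to $x_k'=\phi_{t_k}x_k$. Thus $x_{k+1}=x_k'$ except at the junctions between segments.

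**Rates.** Let $\alpha_k=\|D\phi_{t_k}|E^s_{x_k}\|$. Let $\beta_k$ be the norm of the map $w\mapsto(D\phi_{-t_k}w)^u$ on $N_{x'_k}$. Both are at least $1/B$, and
$$4\alpha_k\beta_k\le1,\qquad \max(2\alpha_k,2\beta_k)\le e^{-3t_k}\,\frac{v(x_k')}{v(x_k)}.\tag{2}$$
The first inequality is the domination in (1). The bound on $\alpha_k$ is domination applied to the vector $X(x_k')\in E^{cu}$. For $\beta_k$, note that $X(x_k')$ and $w\in N_{x'_k}$ span a parallelogram of area $v(x_k')|w|$, whose preimage has area $v(x_k)\,|(D\phi_{-t_k}w)^u|$.

**Weights.** Consider one segment $(z,T)$. At each division point $x_k=\phi_tz$, including the two ends, put
$$r_k=\max\Big(\prod_{i<k}2\alpha_i,\ \prod_{i\ge k}2\beta_i\Big),\qquad e_k=e^{-\min(t,T-t)},$$
where the products run over the steps of this segment.

The bounds (2) telescope. A product over the whole segment is therefore at most $(2/c)e^{-3T}$, which is at most $1$ if $T_*$ is large. So the weight equals $1$ at both ends, and the definitions agree at junctions.

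In general the first product is at most $(2/c)e^{-3t}v(x_k)$, and the second is at most $e^{-3(T-t)}/v(x_k)$. Since $v(x_k)\ge ce^{-(T-t)}$, we get
$$r_k\le2c^{-2}\,v(x_k)\,e_k.\tag{3}$$
From $k$ to $k+1$, the two products are multiplied by $2\alpha_k$ and by $1/(2\beta_k)$ respectively. By (2) it follows that
$$2/B\le2\alpha_k\le r_{k+1}/r_k\le1/(2\beta_k)\le B/2.\tag{4}$$

**Linearization.** For small $\rho>0$, consider the boxes
$$Q_k=\{w\in T_{x_k}M:\ |w^s|\le\rho r_k,\ \ |w^u|\le\rho r_k,\ \ |w^0|\le B^2\rho r_k\}.$$
Write $w^0=\tau(w)X(x_k)$. By (3), $\tau(w)=O(\rho e_k)$ on $Q_k$. Define
$$F_k(w)=\exp_{x_{k+1}}^{-1}\phi_{t_k+\tau(w)}\big(\exp_{x_k}(w^s+w^u)\big).$$

Suppose first that $x_{k+1}=x_k'$, and put $A_k=D\phi_{t_k}(x_k)$. Since $D\phi$ is uniformly continuous and $X$ is Lipschitz,
$$F_k(w)-F_k(w^0)=A_k(w^s+w^u)+o(|w^s+w^u|),$$
$$F_k(w^0)=\tau X(x_k')+O(\tau^2v(x_k'))=A_kw^0+o(|w^0|).$$
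These estimates are uniform as $\rho\to0$. By (4), $F_k-A_k=o(\rho r_{k+1})$ on $Q_k$.

At a junction, $x_k'$ and $x_{k+1}$ are $\delta$-close points of the compact set $\Lambda\cap\{v\ge c/2\}$, on which the three bundles are continuous. Put $A_k=J\circ D\phi_{t_k}(x_k)$, where $J:T_{x_k'}M\to T_{x_{k+1}}M$ is close to parallel transport and maps each summand isometrically onto the corresponding one. The additional error tends to $0$ with $\delta$, and here $r_{k+1}=1$.

Choosing first $\rho$ and then $\delta$ small, we find in both cases that $R_k=F_k-A_k$ satisfies
$$|R_k(w)^s|,\ |R_k(w)^{cu}|\le\tfrac12\rho r_{k+1}\qquad(w\in Q_k).\tag{5}$$

**Fixed point.** Define a continuous map $(w_k)\mapsto(\tilde w_k)$ on $\prod_kQ_k$ by
$$\tilde w^s_{k+1}=A_kw_k^s+R_k(w_k)^s,\qquad\tilde w_k^{cu}=A_k^{-1}\big(w_{k+1}^u-R_k(w_k)^{cu}\big).$$
The map $A_k$ preserves the flow direction. So (4) and (5) give
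$$|\tilde w^s_{k+1}|\le\alpha_k\rho r_k+\tfrac12\rho r_{k+1}\le\rho r_{k+1},$$
$$|\tilde w_k^u|\le\tfrac32\beta_k\rho r_{k+1}\le\rho r_k,\qquad|\tilde w_k^0|\le\tfrac32B\rho r_{k+1}\le B^2\rho r_k.$$
By Brouwer's theorem there is a fixed point. It satisfies $F_k(w_k)=w^s_{k+1}+w^u_{k+1}$. Put $p_k=\exp_{x_k}(w^s_k+w^u_k)$ and $\tau_k=\tau(w_k)$. Then, using (3),
$$\phi_{t_k+\tau_k}p_k=p_{k+1},\qquad d(p_k,x_k)=O(\rho\,v(x_k)e_k),\qquad\tau_k=O(\rho e_k).$$

**Timing.** In a segment $(z,T)$, let $x_l=\phi_{t^*}z$ begin the step containing the time $T/2$, and put $y=\phi_{-t^*}p_l$. If $x_k=\phi_tz$, then $\phi_ty=\phi_\theta p_k$, where $\pm\theta$ is the sum of the $\tau_i$ between $l$ and $k$. This sum is dominated by a geometric series, so $\theta=O(\rho e_k)$.

Since $v(p_k)=O(v(x_k))$, we get $d(\phi_ty,x_k)=O(\rho\,v(x_k)e_k)$. This estimate persists during step $k$, up to a constant factor. The same geometric series gives $T_j'-T_j=O(\rho)$. Taking $\rho$ small compared with $\varepsilon$ finishes the proof. ∎

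For small $\varepsilon$, the closed orbit just obtained is nonsingular and stays within $2\varepsilon$ of $\Lambda$. By (H1) it lies in $\Lambda$. From now on $\varepsilon\le1$ is always this small.

## 3. Gluing random segments

Let $P_c$ be the closure of the set of periodic points in $\Lambda_c$. Each periodic orbit of $\Lambda$ lies in $P_c$ for small $c$.

**Lemma 4 (gluing).**

(a) *If $\mu$ is regular, then $\mu(P_c)\to1$ as $c\to0$.*

(b) *Given $c$ and $\varepsilon$, there is $L$ with the following property. Let $(x_j,T_j)_{j\ge1}$ be segments with $T_j\ge L$ and with both ends in $P_c$. Then there are $y\in\Lambda$ and times $s_j$, with $s_1=0$ and $0\le s_{j+1}-s_j-T_j\le L$, such that $\phi_{s_j}y$ $\varepsilon$-follows $(x_j,T_j)$ for every $j$.*

*Proof.* (a) Almost every $x\in\Lambda_{2c}$ has returns $\phi_Tx\in\Lambda_{2c}$ arbitrarily close to $x$, with $T$ arbitrarily large. Apply Lemma 3 to the single segment $(x,T)$. It gives a periodic point $q=\phi_Ty\in\Lambda$, as close to $x$ as we wish, such that
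$$v(\phi_{-t}q)\ge(1-O(\varepsilon))\,2ce^{-t}\ge ce^{-t}\qquad(0\le t\le T+\varepsilon).$$
This range covers a full period, so $q\in\Lambda_c$. Hence $x\in P_c$, and Lemma 2 applies.

(b) Take $\delta$ and $T_*$ from Lemma 3 for $(c/2,\varepsilon)$. Choose finitely many periodic points of $\Lambda_c$ that are $\delta/2$-dense in $P_c$. For two such points $p,q$, (H2) gives an orbit in $\Lambda$ going from the orbit of $p$ to that of $q$.

The speed is bounded below on this orbit. So, for some $t_0$, all its points satisfy the inequality defining $\Lambda_{c/2}$ for $t\ge t_0$. By continuity, those close enough to $q$ also satisfy it for $t\le t_0$. The orbit therefore contains a *bridge*: a segment of length at least $T_*$ that starts within $\delta/2$ of $p$ and ends in $\Lambda_{c/2}$ within $\delta/2$ of $q$.

Fix one bridge for each pair $(p,q)$, and let $L$ exceed all their lengths by $2$. Join the first $n$ given segments cyclically by bridges, and apply Lemma 3. This gives $y\in\Lambda$ and $s_1,\dots,s_n$ as required. Now let $n\to\infty$ along a subsequence on which $y$ and each $s_j$ converge. ∎

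Let $(\mu_j)_{j\ge1}$ be any sequence of regular ergodic measures that takes finitely many values. Put
$$S_n=1+\dots+n,\qquad\bar\mu_n=\frac1{S_n}\sum_{j\le n}j\mu_j,\qquad G=\{y\in\Lambda:\mathcal E_{S_n}(y)-\bar\mu_n\to0\text{ weak}^*\}.$$
Since $S_{n+1}/S_n\to1$, for $y\in G$ the accumulation points of $\mathcal E_t(y)$ are exactly those of $\bar\mu_n$.

**Proposition 5.** *The set $G$ is dense in $\Lambda$, and $h_{\rm top}(G)\ge H:=\liminf_n h(\bar\mu_n)$.*

*Proof.* Fix $\gamma>0$ and a periodic point $p\in\Lambda$. Apply Lemma 4(a) and the theorems of Birkhoff, Brin–Katok and Egorov. For small $c,\varepsilon$ and large $n_0$, each value $\nu$ of the sequence has a set $Y_\nu\subset P_c$ with $\nu(Y_\nu)\ge3/4$, on which $\mathcal E_t\to\nu$ uniformly and
$$\nu(B_t(x,6\varepsilon))\le e^{-t(h(\nu)-\gamma)}\qquad(x\in Y_\nu,\ t\ge n_0).\tag{6}$$
We may assume that the orbit of $p$ lies in $P_c$. We may also assume $n_0\ge L$, with $L$ from Lemma 4(b).

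The set $Y_j=Y_{\mu_j}\cap\phi_{-j}P_c$ has $\mu_j(Y_j)\ge1/2$. For $j>n_0$, choose points $x_j$ independently, with law $\mu_j$ conditioned on $Y_j$. For each outcome, glue the segments
$$(p,S_{n_0}),\quad(x_{n_0+1},n_0+1),\quad(x_{n_0+2},n_0+2),\quad\dots$$
by Lemma 4(b). We obtain a point $y$ with $d(y,p)\le\varepsilon$. It follows $(x_j,j)$ from a time $s_j\in[S_{j-1},S_{j-1}+jL]$. We will use outer probability, so $y$ need not depend measurably on the outcome.

*Density.* The following error decays exponentially away from the ends of a segment. So, for continuous $g$, the integral of $g$ over the $j$-th piece of the orbit of $y$ is $j\int g\,d\mu_j+o(j)$. The first $n$ gaps have total length $O(n)=o(S_n)$. Hence $y\in G$. Since periodic points are dense and $\varepsilon$ is arbitrarily small, $G$ is dense.

*Entropy.* Fix a ball $B_t(z,\varepsilon)$ with $t$ large. Let $n$ be the largest integer with $S_n+nL\le t$, so that $t=S_n+O(n)$. Round each $s_j$ down to a multiple $s_j'$ of $\varepsilon$. There are at most $(L/\varepsilon+3)^n$ possible sequences $(s'_j)_{n_0<j\le n}$.

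If $y\in B_t(z,\varepsilon)$, then, because $v\le1$,
$$x_j\in B_j(\phi_{s_j'}z,3\varepsilon)\qquad(n_0<j\le n).$$
If such a ball meets $Y_j$, it lies in a ball $B_j(x,6\varepsilon)$ with $x\in Y_j$. So, for a fixed sequence $(s_j')$, these events are independent and by (6) have probabilities at most $2e^{-j(h(\mu_j)-\gamma)}$. Summing over the sequences, and using that entropy is affine, we get
$$\mathbb P^*\big(y\in B_t(z,\varepsilon)\big)\le e^{-S_n(h(\bar\mu_n)-\gamma)+O(n)}\le e^{-t(H-2\gamma)}$$
for all large $t$, uniformly in $z$.

Since $y$ always lies in $G$, every cover of $G$ by balls $B_{t_i}(z_i,\varepsilon)$ with large $t_i$ satisfies $\sum e^{-t_i(H-2\gamma)}\ge1$. Thus $h_{\rm top}(G)\ge H-2\gamma$. ∎

Let $\mathcal C$ be the set of finite convex combinations of regular ergodic measures. Given $\nu\in\mathcal C$, let $\mu_j$ run through its components with the right frequencies. Then $\bar\mu_n\to\nu$. So, writing $G_\nu=\{y\in\Lambda:\mathcal E_t(y)\to\nu\}$, we have
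$$G_\nu\text{ is dense and }h_{\rm top}(G_\nu)\ge h(\nu)\qquad(\nu\in\mathcal C).\tag{7}$$

## 4. Proof of Theorem 1

The next lemma is the only place where (H3) enters.

**Lemma 6.** *Each $\mu\in\mathcal M$ is a limit of measures $\nu_n\in\mathcal C$ with $\liminf h(\nu_n)\ge h(\mu)$.*

*Proof.* The part of $\mu$ carried by singularities has zero entropy. By (H3) we can replace it by a nearby regular measure of the same mass, and this does not decrease entropy. So we may assume that $\mu$ is regular.

Sample ergodic components of $\mu$ independently, and let $\nu_n$ be the average of the first $n$. The entropy $h(\mu)$ is the mean entropy of the components. By the strong law of large numbers, almost surely $\nu_n\to\mu$ and $h(\nu_n)\to h(\mu)$. ∎

Accumulation points of $\mathcal E_t(x)$ are invariant. So $I_g$ is empty if $a_-=a_+$. Assume from now on that $a_-<a_+$.

**Level sets.** Let $a_-<a<a_+$, and let $\mu\in\mathcal M$ satisfy $\int g\,d\mu=a$. By Lemma 6 there are $\nu^\pm\in\mathcal C$ with $\int g\,d\nu^-<a<\int g\,d\nu^+$.

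Take $\nu_n\to\mu$ as in Lemma 6. After mixing in a proportion of $\nu^+$ or $\nu^-$ that tends to $0$, we may assume that $\int g\,d\nu_n=a$. Then $G_{\nu_n}\subset R_g(a)$. By (7), $R_g(a)$ is dense and has entropy at least $h(\mu)$.

Conversely, if $x\in R_g(a)$, then every accumulation point of $\mathcal E_t(x)$ gives $g$ the integral $a$. The upper bound follows from Bowen's theorem.

**The irregular set is residual.** Choose $a_-<a<b<b'<a'<a_+$. For each $n$, consider the set of points whose average is below $b$ at some time $t>n$. It is open, and it is dense because it contains $R_g(a)$. The same holds for averages above $b'$, using $R_g(a')$. The intersection of all these sets is contained in $I_g$.

**The irregular set has full entropy.** Let $\nu$ be regular and ergodic, and let $0<\gamma<1$. Some ergodic component $\nu'$ of $\nu^+$ or $\nu^-$ has $\int g\,d\nu'\ne\int g\,d\nu$.

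Choose $\mu_j\in\{\nu,\nu'\}$ in alternating runs, so that the weight of $\nu'$ in $\bar\mu_n$ has lower limit $0$ and upper limit $\gamma$. This is possible because the weight changes by $O(1/n)$ at step $n$. Then $G\subset I_g$, and Proposition 5 gives $h_{\rm top}(I_g)\ge(1-\gamma)h(\nu)$.

The other ergodic measures are point masses and have zero entropy. The variational principle therefore gives $h_{\rm top}(I_g)=h_{\rm top}(\Lambda)$. ∎

## 5. Large deviations

For $\psi\in C(\Lambda)$, let $P(\psi)=\sup_{\mu\in\mathcal M}(h(\mu)+\int\psi\,d\mu)$. Put $\mathfrak I(\mu)=P(\psi)-h(\mu)-\int\psi\,d\mu$ for $\mu\in\mathcal M$, and $\mathfrak I=\infty$ elsewhere.

Let $m$ be a *weak Gibbs measure* for $\psi$. We use only the following property. There is a set $\Lambda_H$ of full $m$-measure such that, for $x\in\Lambda_H$ and small $\varepsilon$,
$$C_t(x,\varepsilon)^{-1}\le m(B_t(x,\varepsilon))\,e^{tP(\psi)-\int_0^t\psi(\phi_sx)\,ds}\le C_t(x,\varepsilon),$$
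where $C_t$ is measurable and $\frac1t\log C_t(x,\varepsilon)\to0$. For a fixed small $\varepsilon$, put
$$c_\infty=\limsup_{\gamma\to0}\limsup_{t\to\infty}\tfrac1t\log m\{C_t(\cdot,\varepsilon)>e^{\gamma t}\}.$$
A Gibbs measure has $\Lambda_H=\Lambda$ and $c_\infty=-\infty$.

**Theorem 7.** *Let $\Lambda$ be as in Theorem 1, with hyperbolic singularities. Let $\mathcal K$ be a closed set and $\mathcal O$ an open set of probability measures on $\Lambda$.*

1. $\limsup\frac1t\log m\{\mathcal E_t\in\mathcal K\}\le\max(-\inf_{\mathcal K}\mathfrak I,\ c_\infty)$.
2. $\liminf\frac1t\log m\{\mathcal E_t\in\mathcal O\}\ge-\mathfrak I(\nu)$ *for every ergodic $\nu\in\mathcal O$ with $\nu(\Lambda_H)=1$.*
3. *If $\Lambda_H=\Lambda$, then* $\liminf\frac1t\log m\{\mathcal E_t\in\mathcal O\}\ge-\inf_{\mathcal O}\mathfrak I$.

Singularities are generically hyperbolic, so this contains Theorem C of [STVW]. Given (7), the arguments are the classical ones of Kifer [Ki] and Young [Yo].

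*Proof.* (1) Entropy is upper semicontinuous on a singular hyperbolic set with hyperbolic singularities [PYY1], a fact also quoted in [STVW]. So $\mathfrak I$ is convex and lower semicontinuous. Convex duality gives
$$\mathfrak I(\mu)=\sup_{g\in C(\Lambda)}\Big(\int g\,d\mu-P(\psi+g)+P(\psi)\Big).$$
If $b<\inf_{\mathcal K}\mathfrak I$, then by compactness $\mathcal K$ is covered by finitely many sets
$$\mathcal H=\Big\{\mu:\int g\,d\mu>P(\psi+g)-P(\psi)+b\Big\}.$$
Let $E$ be a maximal $(t,\varepsilon)$-separated subset of $\{x\in\Lambda_H:\mathcal E_t(x)\in\mathcal H,\ C_t(x,\varepsilon)\le e^{\gamma t}\}$. The $m$-measure of this set is at most
$$\sum_{x\in E}m(B_t(x,\varepsilon))\le e^{t(\gamma-b-P(\psi+g))}\sum_{x\in E}e^{\int_0^t(\psi+g)(\phi_sx)\,ds}\le e^{t(\gamma-b)+o(t)},$$
by the variational principle for pressure. Add $m\{C_t>e^{\gamma t}\}$, and let $\gamma\to0$ and $b\to\inf_{\mathcal K}\mathfrak I$.

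(2) and (3). Let $\nu\in\mathcal O\cap\mathcal M$, and suppose that $Z=G_\nu\cap\Lambda_H$ is nonempty and has $h_{\rm top}(Z)\ge h(\nu)$. In case (2) this holds because $\nu(Z)=1$, and a set of full $\nu$-measure has entropy at least $h(\nu)$ [Bo, Theorem 1]. In case (3) it holds for $\nu\in\mathcal C$ by (7), and by Lemma 6 these measures suffice.

Fix $\gamma>0$. For small $\varepsilon$, the set $Z$ is the union of the sets $Z_n$ of points $x\in Z$ such that, for all $t\ge n$,
$$\mathcal E_t(B_t(x,\varepsilon))\subset\mathcal O,\qquad m(B_t(x,\varepsilon))\ge e^{t(\int\psi\,d\nu-P(\psi)-\gamma)}.$$
If $\varepsilon$ is small enough, then $h_{\rm top}(Z,2\varepsilon)>h(\nu)-\gamma$, and hence the same holds for some $Z_n$. For all large $t$, a maximal $(t,2\varepsilon)$-separated subset of this $Z_n$ has at least $e^{t(h(\nu)-\gamma)}$ points. Their $\varepsilon$-balls are disjoint. Hence $m\{\mathcal E_t\in\mathcal O\}\ge e^{-t(\mathfrak I(\nu)+2\gamma)}$. ∎

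## Appendix. Hypothesis (H1) cannot be dropped

Nothing above depends on this appendix.

**Proposition 8.** *There is a smooth flow on a closed 4-manifold with a singular hyperbolic homoclinic class $\Lambda$ such that:*

- *the periodic orbits in $\Lambda$ are all homoclinically related, and (H3) holds;*
- *some level set $R_g(a)$ with $a_-<a<a_+$ is not dense.*

**A planar map.** Call the letters $3,4$ *heavy*. Choose $\omega\in\{1,2,3,4\}^{\mathbb N}$ that is cube-free, has arbitrarily long heavy runs, and has every prefix at most half heavy. For example, pair the Thue–Morse sequence with $01\,0011\,000111\cdots$, letting the second coordinate decide heaviness.

Let $I$ be an interval of length $9$, and let $I_1,\dots,I_4$ be its second, fourth, sixth and eighth ninths. Let $\chi$ map each $I_k$ affinely onto $I$, with invariant Cantor set $C$. Translate $I$ so that $0\in C$ has itinerary $\omega$. Then $[-1,1]\subset I$.

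Define $f$ on nine disjoint domains in $\mathbb R^2=\mathbb C$ as follows.

| Domain | Map | Image |
|---|---|---|
| lower rectangles $I_k\times[-\frac19,\frac19]$ | $(\chi x,\ 81y)$ | $I\times[-9,9]$ |
| upper rectangles $I_k\times[\frac{13}2,\frac{15}2]$ | $(\chi x,\ 7+4(y-7))$ | $I\times[5,9]$ |
| $S=\{8i-w:0<\lvert w\rvert\le\frac14\}$ | $4i+4(1-\sqrt{\lvert w\rvert})\,w/\lvert w\rvert$ | $2\le\lvert\zeta-4i\rvert<4$ |

Every branch expands by a factor of at least $4$. The boundaries of the rectangles and the outer circle of $S$ are mapped outside all nine domains. The key property is this.

$(*)$ *An orbit that enters the lower rectangles from another domain spells a prefix of $\omega$ until it leaves them.*

Indeed, such an orbit must come from $S$, so its entry point satisfies $x^2<8y$. If it stays for $n$ steps, then $y\le9\cdot81^{-n}$, and hence $|x|<9^{1-n}$. The gaps between the $I_k$ have length $1$. So $x$ and $0$ have the same first $n$ letters.

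**The flow.** We suspend $f$ as in the geometric Lorenz model, using a section with coordinates $(\zeta,u)$, $|u|\le1$. Each rectangle returns in time $1$ by $(\zeta,u)\mapsto(f\zeta,\ u_0+e^{-\kappa}u)$.

The part of the section over $\bar S$ is the entrance face $z=1$ of the linear saddle
$$\dot w=2w,\qquad\dot z=-z,\qquad\dot u=-\kappa u,$$
whose singularity we call $\sigma$. Orbits leave through $|w|=1$, with $z=\sqrt{|w_{\rm in}|}$. They then return in time $1$ by $(w,z,u)\mapsto(4i+4(1-z)w,\ u_0+e^{-\kappa}u)$.

Take a different constant $u_0\in(-1,1)$ for each branch, and take $\kappa$ large, so that the returns are disjoint. This gives a compact 4-manifold with boundary whose maximal invariant set $\Delta$ lies in the interior. Double the manifold and cut off the vector field away from $\Delta$.

The direction $E^s=\mathbb R\partial_u$ is invariant and contracted at rate $\kappa$, and the quotient cocycle does not depend on $\kappa$. So for large $\kappa$ there is a dominated splitting $E^s\oplus E^{cu}$ over $\Delta$. The exponents on $E^{cu}$ are $(-1,2,2)$ at $\sigma$, and they have signs $(0,+,+)$ for every regular ergodic measure. Hence $\|\wedge^2D\phi_{-t}|E^{cu}\|$ has negative growth rate for every ergodic measure. By the semi-uniform subadditive ergodic theorem [Sc], it decays uniformly exponentially. So $\Delta$ is singular hyperbolic.

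The upper rectangles define a horseshoe $K$ lying over $C\times\{7\}$. Let $\Lambda\subset\Delta$ be the homoclinic class of a periodic orbit $p$ in $K$. In the section, the $u$-fibres are stable, and the local unstable manifolds of $K$ project onto $I\times[5,9]$.

**All periodic orbits in $\Lambda$ are homoclinically related.** Let $q\subset\Lambda$ be periodic. Homoclinic orbits of $p$ accumulate on $q$, so their $u$-fibres cross $W^u_{\rm loc}(q)$. If $q$ visited only lower rectangles, these homoclinic orbits would spell a cube there, contradicting $(*)$. So $q$ visits $S$ or an upper rectangle, where its $u$-fibre crosses $W^u_{\rm loc}(p)$.

**(H3) holds.** Consider the closed sector
$$W=\{8i-w:\ |w|\le\tfrac54,\ |\arg w-\tfrac\pi2|\le\tfrac\pi4\}.$$
It lies in $I\times[5,9]$ and has $7i\in C\times\{7\}$ in its interior. Extend the inverse branch $f_S^{-1}$ by fixing $8i$. On $W$ it replaces $w$ by a number with the argument of $4i-w$ and modulus at most $|w|^2/16$. So it maps $W$ into $W$. Some fixed composition $\Theta$ of upper inverse branches maps $W$ into a small neighbourhood of $7i$.

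The contraction $\Theta\circ f_S^{-n}$ of $W$ has a fixed point, which gives a periodic orbit $q_n$. Its unstable manifold projects over the interior of $W$, so $q_n$ is homoclinically related to $p$ and lies in $\Lambda$.

The orbit $q_n$ makes $n+O(1)$ returns, one of which lasts at least a constant times $2^n$. Each return spends bounded time outside any given neighbourhood of $\sigma$. So the periodic measures on the $q_n$ converge to $\delta_\sigma$, which proves (H3).

**A level set is not dense.** Let $g\ge0$ be continuous, with integral $1$ along each return from a heavy lower rectangle, and vanishing elsewhere on $\Lambda$.

The point $(0,7\cdot81^{-n})\in f(S)$ spells $\omega_1\cdots\omega_n$ and then lands in $C\times\{7\}$. Since $S\subset I\times[5,9]$, it lifts to a transverse homoclinic orbit of $K$, which lies in $\Lambda$. Thus $\Lambda$ contains arbitrarily long heavy runs, and so carries a regular measure with $\int g\,d\mu=1$. The measure on $p$ gives the value $0$.

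By $(*)$, every orbit that starts in an upper rectangle has upper average at most $1/2$. Hence $R_g(3/4)$ misses a neighbourhood of $p$. ∎
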